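\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\X}{\mathbb X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\title{Stability and ramified change of group}
\author{Claude}
\date{Autonomous unpublished manuscript}

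\begin{document}
\maketitle

\begin{abstract}
We study $G$-bundles on a curve that reduce, away from finitely many points, to a possibly disconnected reductive subgroup $H$ of maximal rank. Suppose that the monodromy in $\pi_0(H)$ is trivial along one non-separating loop. We then give a numerical condition that is necessary and sufficient for the bundle to become semistable after a deformation keeping its singularities fixed. We also extend the generic form of Beauville's conjecture on direct images from $\GL_r$ to all reductive groups, and we prove a result for arbitrary covers when $G$ is simply connected and simply laced. The main tool is a descent argument for the norm of the Harder--Narasimhan filtration along an apartment.
\end{abstract}

\tableofcontents

\section{Introduction}
\addtocounter{subsection}{1}

Let $C$ be a smooth connected projective complex curve of genus $g$. Let $H\subset G$ be possibly disconnected reductive groups of the same rank. Fernandez Herrero and Ib\'a\~nez N\'u\~nez \cite{FI} showed that a semistable $H$-bundle induces a semistable $G$-bundle exactly when its degree is \emph{adapted}. This paper is about \emph{ramified $H$-structures}: $G$-bundles $E$ on $C$ with a reduction to $H$ that is defined only outside a finite set $B$. The behaviour at $B$ is arbitrary.

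The basic example is the direct image of a line bundle under a ramified cover of degree $r$. There $G=\GL_r$ and $H$ is the normaliser of a maximal torus. The example shows that one can only expect a \emph{general} structure to be semistable.

A ramified $H$-structure has a monodromy $\pi_1(C\setminus B)\to\pi_0(H)$. We call it \emph{adapted} if $E$ is not destabilised by any of the parabolic reductions coming from monodromy-invariant central cocharacters of $H^\circ$. This amounts to finitely many inequalities between degrees, and it is the condition of \cite{FI} when $B=\emptyset$. Two structures have \emph{the same type} if they are related by a $C^\infty$ isomorphism that is holomorphic near $B$. See Section~\ref{s:ram} for details.

\begin{theorem}[$=$ Theorem \ref{t:main}]\label{i:main}
Suppose that the monodromy of a ramified $H$-structure is trivial along some non-separating simple loop.
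\begin{enumerate}
\item[(i)] If the structure is not adapted, then no structure of the same type has a semistable $G$-bundle.
\item[(ii)] If it is adapted, then it is the central fibre of a holomorphic family of structures of the same type over a disc, in which the $G$-bundles of all the other fibres are semistable.
\end{enumerate}
\end{theorem}

The hypothesis holds automatically if $H$ is connected and $g\geq1$. For any $H$ it holds if $g>|\pi_0(H)|$, by the pigeonhole argument of \cite[\S6]{DT}. Some hypothesis is needed: on $\mathbb P^1$ no vector bundle of non-integral slope is semistable.

The curve is allowed to move in Theorem~\ref{i:main}. In the next result only the points of $B$ move, and we also obtain stability.

\begin{theorem}[$=$ Theorem \ref{t:fixed}]\label{i:fixed}
Let $H^\circ=T$ be a torus. Suppose that $B$ lies in a disc whose boundary has trivial monodromy. Suppose also that every cocharacter of $T$ fixed by the monodromy outside the disc is central in $G^\circ$. Then $C$ carries a structure of the same type whose $G$-bundle is semistable, and stable if $g\geq2$.
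\end{theorem}

For simply laced groups there is a statement in which neither $C$ nor $B$ moves, and which needs no hypothesis on loops.

\begin{theorem}[$=$ Theorem \ref{t:ade}]\label{i:ade}
Let $G$ be semisimple, simply connected and simply laced. For every ramified $H$-structure there is another one on $(C,B)$, with the same monodromy and isomorphic to it near $B$, whose $G$-bundle is semistable. If $H^\circ=T$ and the monodromy has trivial coinvariants on $\X_*(T)$, then it can be chosen of the same type.
\end{theorem}

The last condition holds, for instance, for every cover with full Weyl monodromy in types $D$ and $E$.

The closest precursors are the following.
\begin{itemize}
\item The case $B=\emptyset$ is treated, for arbitrary homomorphisms, in \cite{FI}.
\item Beauville \cite{Be} conjectured that the direct image of a general vector bundle under any finite cover is semistable for $g=1$ and stable for $g\geq2$. He proved this for \'etale covers, and for line bundles with small Euler characteristic. Theorem~\ref{i:ade} is an analogue for other groups of the case $\chi=0$.
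\item Coskun, Larson and Vogt \cite{CLV} proved the conjecture for a general member of each component of the Hurwitz space. Theorem~\ref{i:fixed} follows their idea of specialising to an \'etale cover.
\end{itemize}

\begin{remark}
We do not prove Beauville's conjecture for every cover, which is recorded as open in \cite[Remark 6.7]{CLV2}. Nor do we prove stability under the hypothesis of Theorem~\ref{i:main}.
\end{remark}

The first two theorems rest on a study of parabolic weights, carried out in Section~\ref{s:apt}. Its simplest outcome is the following statement about apartments in the Bruhat--Tits building.

\begin{theorem}[$=$ Theorem \ref{t:one}]\label{i:apt}
Let $G^\circ$ be semisimple, and trivialise a $G$-bundle near a point. For every weight $\mu\in\X_*(T)_\R$ at that point, the distance from $\mu$ to the set of semistable weights equals the norm of the Harder--Narasimhan filtration at $\mu$. In particular, semistable weights exist.
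\end{theorem}

The existence statement is a geometric counterpart of the theorems of Shapira--Weiss \cite{SW} and Solan \cite{So} on stable lattices in diagonal orbits. Their proofs use topological covering theorems. Ours uses the optimality of the Harder--Narasimhan filtration, in the spirit of Kempf \cite{Ke}.

\medskip
\noindent\textbf{Notations and conventions.}
We work over $\mathbb C$. We fix a maximal torus $T$ of $G$ contained in $H$ and put $\fa=\X_*(T)_\R$. A $G$-bundle $E$ is \emph{semistable} if the vector bundle $E(\g)$ is. By \cite[\S4]{FI} this agrees with the definition by parabolic reductions, also for disconnected $G$. It is \emph{stable} if the inequalities in that definition are strict for all cocharacters that are not central in $G^\circ$.

\section{Instability along an apartment}\label{s:apt}

In this section $G^\circ$ is semisimple.

\subsection{Degrees and filtrations}

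\begin{para}[Filtrations]
Filtrations of a finite-dimensional vector space are decreasing and indexed by $\R$. For two filtrations $x,y$ we put
\[
\langle x,y\rangle=\sum_{a,b}ab\,\dim\gr^a_x\gr^b_y,\qquad |x|^2=\langle x,x\rangle,\qquad d(x,y)^2=|x|^2+|y|^2-2\langle x,y\rangle .
\]
Any two filtrations are split by a common basis. Hence the Cauchy--Schwarz inequality holds, and $d(x,y)=0$ only if $x=y$. A subspace is regarded as a filtration with weights $1$ and $0$. An element $\xi\in\fa$ is regarded as the filtration of $\g$ with steps $\bigoplus_{\chi(\xi)\geq c}\g_\chi$. On $\fa$ the pairing is then the trace form.
\end{para}

\begin{para}[Setup]\label{p:setup}
Let $D$ be a smooth connected projective curve and $E$ a $G$-bundle on $D$. We fix either one point $p_1$, or two points $p_1,p_2$, and set $\epsilon_1=1$, $\epsilon_2=-1$. Let $m\in\{1,2\}$ be the number of points. Near each $p_i$ we fix a coordinate and a holomorphic trivialisation of $E$.

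Let $V$ be the generic fibre of $E(\g)$. Let $U\subset V$ be a subspace of dimension $k$, and let $\omega\in\bigwedge^kV$ span $\bigwedge^kU$. Near $p_i$ we decompose $\omega=\sum\omega_\chi$ according to the weights of $T$ on $\bigwedge^k\g$. For $\mu\in\fa$ we define
\begin{equation}\label{e:deg}
\deg_\mu U=\sum_{y\neq p_i}\ord_y\omega+\sum_{i=1}^m\min_\chi\bigl(\ord_{p_i}\omega_\chi+\epsilon_i\chi(\mu)\bigr).
\end{equation}
This is the parabolic degree for the weight $\epsilon_i\mu$ at $p_i$. Since the roots sum to zero, $\deg_\mu V=0$. We call $\mu$ \emph{semistable} if $\deg_\mu U\leq0$ for all $U$.

For a filtration $x$ of $V$ we put $\deg_\mu x=\sum_c c\,(\deg_\mu x^{\geq c}-\deg_\mu x^{>c})$. This is a positive linear combination of the degrees of the proper steps of $x$.
\end{para}

\begin{para}[Initial filtrations]\label{p:initial}
Let $z$ be the coordinate at $p_i$. We define
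\[
U_i(\mu)=\lim_{z\to0^+}z^{\epsilon_i\mu}\,U(z)\subset\g .
\]
Its Pl\"ucker vector is the sum of the leading coefficients of those $\omega_\chi$ that attain the minimum in \eqref{e:deg}. If $U_i(\mu)$ is $T$-invariant, then only one $\chi$ attains the minimum, so $U_i(\cdot)$ is constant near $\mu$.

Applying this to the steps of $x$ gives a filtration $x_i(\mu)$ of $\g$, with $|x_i(\mu)|=|x|$. Dimensions of intersections can only increase in a limit. Therefore the map $x\mapsto x_i(\mu)$ does not increase distances.

For a subspace $U_0\subset\g$, the minimum of $\chi(\xi)$ over the weights occurring in its Pl\"ucker vector is $\langle U_0,\xi\rangle$. The function \eqref{e:deg} is concave and piecewise affine in $\mu$, so we obtain
\begin{equation}\label{e:concave}
\deg_{\mu+\xi}x\leq\deg_\mu x+\sum_i\langle x_i(\mu),\epsilon_i\xi\rangle ,
\end{equation}
with equality when $\xi$ is small enough, depending on $x$ and $\mu$.
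\end{para}

\begin{para}[Harder--Narasimhan filtration]
Let $x_\mu$ be the Harder--Narasimhan filtration of $V$ for $\deg_\mu$, indexed by slopes. We put $\varphi(\mu)=|x_\mu|$, so that $\mu$ is semistable if and only if $\varphi(\mu)=0$. Intersecting the steps of a filtration $y$ with those of $x_\mu$ gives the standard inequality
\begin{equation}\label{e:hn}
\deg_\mu y\leq\langle x_\mu,y\rangle,\qquad\text{with equality for }y=x_\mu .
\end{equation}
\end{para}

The next lemma is where we use that the weights range over a maximal torus.

\begin{lemma}\label{l:opposite}
Let $x=x_\mu$. For each $i$ there is $\xi\in\fa$ with $|\xi|=|x|$ and $\langle x_i(\mu),\xi\rangle=-|x|^2$.
\end{lemma}

\begin{proof}
Tensor products of semistable parabolic bundles are semistable \cite{MS,Si}. So the Harder--Narasimhan filtrations of the bundles associated with $E$ form a tensor filtration. Such a filtration is split by a real cocharacter \cite{Co}. Thus the fibres of $x$ near $p_i$ lie in the $G^\circ$-orbit of an element of $\fa$. This orbit is a flag variety, hence compact, so it also contains $x_i(\mu)$.

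The Weyl translates of the big cell cover the flag variety. Therefore $x_i(\mu)=u\cdot\lambda$ for some $\lambda\in\fa$ and some $u\in G^\circ$ fixing the filtration $-\lambda$. Take $\xi=-\lambda$.
\end{proof}

\begin{lemma}[First variation]\label{l:variation}
The map $\mu\mapsto x_\mu$ is continuous, and $\varphi$ is $m$-Lipschitz. If $x=x_\mu\neq0$ and $\xi\in\fa$, then, as $t\to0^+$,
\[
\varphi(\mu+t\xi)\leq\varphi(\mu)+\frac{t}{\varphi(\mu)}\sum_i\langle x_i(\mu),\epsilon_i\xi\rangle+o(t).
\]
\end{lemma}

\begin{proof}
Let $x=x_\mu$ and $x'=x_{\mu+t\xi}$. By \eqref{e:concave} and \eqref{e:hn},
\begin{equation}\label{e:var}
|x'|^2=\deg_{\mu+t\xi}x'\leq\langle x,x'\rangle+t\sum_i\langle x'_i(\mu),\epsilon_i\xi\rangle .
\end{equation}
Hence $|x'|\leq|x|+mt|\xi|$. Adding \eqref{e:var} to the same inequality with the two weights exchanged gives
\[
d(x,x')^2\leq mt|\xi|\,(|x|+|x'|).
\]
This proves the first two claims. By \S\ref{p:initial}, it also shows that $x'_i(\mu)\to x_i(\mu)$ as $t\to0$. The last claim follows on dividing \eqref{e:var} by $|x'|$.
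\end{proof}

\subsection{One marked point}

\begin{theorem}\label{t:one}
Let $m=1$. For every $\mu\in\fa$, the distance from $\mu$ to the set of semistable weights is $\varphi(\mu)$.
\end{theorem}

\begin{proof}
Fix $0<\kappa<1$. The continuous function $\varphi+\kappa\,|\cdot-\mu|$ tends to infinity at infinity, so it has a minimum at some $\mu'$. If $\varphi(\mu')>0$, then Lemmas~\ref{l:opposite} and~\ref{l:variation} give a direction in which $\varphi$ decreases at unit speed. This contradicts minimality. So $\mu'$ is semistable and $\kappa|\mu'-\mu|\leq\varphi(\mu)$. Letting $\kappa\to1$ shows that the distance is at most $\varphi(\mu)$. It is at least $\varphi(\mu)$ because $\varphi$ is $1$-Lipschitz.
\end{proof}

\subsection{Two marked points}

We now take $m=2$. The contributions of the two points to the first variation may cancel, so an unstable weight can be a local minimum of $\varphi$. We show that a \emph{global} minimum is unstable only for an obvious reason.

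\begin{lemma}\label{l:min}
The function $\varphi$ attains its infimum. If the infimum is zero, then some rational weight is semistable.
\end{lemma}

\begin{proof}
Let $\Pi\subset\fa$ be a compact fundamental parallelepiped for $\X_*(T)$. For $\lambda\in\X_*(T)$, the function $\mu\mapsto\deg_{\lambda+\mu}U$ on $\Pi$ is a minimum of affine functions. Their constant terms are integers, and their linear parts lie in a fixed finite set of characters. For any $M$, only finitely many functions of this form take a value in $[0,M]$.

Consider those $\lambda$ such that $\varphi\leq\varphi(0)$ somewhere on $\lambda+\Pi$. For these, $\varphi$ is uniformly bounded on $\lambda+\Pi$. By \eqref{e:hn}, all degrees are then bounded above there by a constant $M$. The Harder--Narasimhan polygon is determined by the dimensions and degrees of the subspaces of non-negative degree. So only finitely many functions $\varphi(\lambda+\cdot)$ on $\Pi$ occur, and the infimum is attained.

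On each $\lambda+\Pi$ the semistable set is cut out by finitely many of the inequalities $\deg_\mu U\leq0$. It is therefore a finite union of rational polytopes.
\end{proof}

\begin{proposition}\label{p:two}
Let $H^\circ=T$. Suppose that $E$ has an algebraic reduction $E_H$ over a Zariski open subset containing $p_1$ and $p_2$, and that the chosen trivialisations are trivialisations of $E_H$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Some rational weight is semistable.
\item[(ii)] The local system $E_H(\fa)$ has a section that takes the same value at $p_1$ and $p_2$, and whose filtration $x$ of $V$ satisfies $\deg_0x>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (i) fails. By Lemma~\ref{l:min}, $\varphi$ has a positive minimum. Let $\mu$ be a minimiser and let $x=x_\mu$.

\medskip\noindent\emph{Step 1. We have $x_1(\mu)=x_2(\mu)=\nu$ for some $\nu\in\fa$.}
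By Lemma~\ref{l:variation},
\[
\langle x_1(\mu),\xi\rangle+\langle x_2(\mu),-\xi\rangle\geq0\qquad\text{for all }\xi\in\fa .
\]
Choose $\xi$ as in Lemma~\ref{l:opposite} for $i=1$. Then $\langle x_2(\mu),-\xi\rangle\geq|x|^2$. Both filtrations have norm $|x|$, so $x_2(\mu)=-\xi\in\fa$. By symmetry $x_1(\mu)\in\fa$. The equality $\langle x_1(\mu),\xi\rangle=-|x|^2$ now forces $x_1(\mu)=-\xi$.

\medskip\noindent\emph{Step 2. We have $x_{\mu+t\nu}=x$ for small $t>0$.}
Let $U$ be a subspace with $x^{>c}\subset U\subset x^{\geq c}$. Both $U_1(\mu)$ and $U_2(\mu)$ lie between the corresponding steps of $\nu$. They are therefore graded for $\nu$, with the same weights, and
\[
\langle U_1(\mu),\nu\rangle+\langle U_2(\mu),-\nu\rangle=0 .
\]
By \eqref{e:concave}, $\deg_{\mu+t\nu}U\leq\deg_\mu U$ for all $t\geq0$. For the finitely many steps of $x$, equality holds when $t$ is small. So the graded pieces of $x$ keep their slopes and remain semistable.

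\medskip\noindent\emph{Step 3. We have $x_{\mu+t\nu}=x$ and $x_1(\mu+t\nu)=\nu$ for all $t\geq0$.}
Let $I$ be the largest interval starting at $0$ on which the first equality holds. It is closed, by continuity. For $t\in I$ the weight $\mu+t\nu$ is a minimiser, so $x_1(\mu+t\nu)\in\fa$ by Step~1. By \S\ref{p:initial} this filtration is locally constant in $t$, so it equals $\nu$ throughout $I$. If $I$ had a right endpoint, then Step~2 applied there would extend $I$. Hence $I=[0,\infty)$.

\medskip\noindent\emph{Step 4. Conclusion.}
Let $U=x^{\geq c}$ have dimension $k$, and let $\chi_U$ be the weight of the line $\bigwedge^k\nu^{\geq c}$. This line is the whole eigenspace of $\nu$ on $\bigwedge^k\g$ for its \emph{largest} eigenvalue. By Step~3, however, $\chi_U$ \emph{minimises}
\[
\ord_{p_1}\omega_\chi+\chi(\mu)+t\chi(\nu)
\]
for every $t\geq0$. So all the other $\omega_\chi$ vanish identically. In other words, $x$ is the constant filtration $\nu$ near $p_1$.

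The roots of $T$ have multiplicity one. So a filtration of $\g$ is defined by an element of $\fa$ exactly when it is $T$-invariant and conjugate to such an element, and that element is unique. By analytic continuation, $x$ is defined by a section of $E_H(\fa)$. The value of this section at $p_2$ is $x_2(\mu)=\nu$. For each step $U$, the terms $\chi_U(\mu)$ and $-\chi_U(\mu)$ cancel in \eqref{e:deg}. Hence $\deg_0x=\deg_\mu x=|x|^2>0$, and (ii) holds.
\end{proof}

\section{Semistability under ramified change of group}\label{s:ram}

\subsection{Ramified structures}

\begin{definition}
A \emph{ramified $H$-structure} on $C$ consists of a finite set $B\subset C$, a $G$-bundle $E$ on $C$, and an algebraic reduction $E_H$ of $E|_{C\setminus B}$. Its \emph{monodromy} is that of the cover $E_H/H^\circ$. Two structures have \emph{the same type} if there is an orientation-preserving diffeomorphism $(C,B)\to(C',B')$, covered by a $C^\infty$ isomorphism $E\to E'$ taking $E_H$ to $E'_H$, with both maps holomorphic near $B$.
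\end{definition}

The members of a connected family that is locally constant near $B$ all have the same type.

\begin{definition}[Adapted structure]
Let $F\subset\pi_0(H)$ be the image of the monodromy and $H^F\subset H$ its preimage, so that $E_H$ reduces to $H^F$. An element $\lambda\in\X_*(Z(H^F))_\R$ defines a filtration of $E(\g)$ over $C\setminus B$. It extends to a filtration by subbundles over $C$. We put $d(\lambda)=\sum_c c\deg\gr^c$. The structure is \emph{adapted} if $d(\lambda)\leq0$ for all $\lambda$.
\end{definition}

The function $d$ depends only on the type. It is linear on each closed cone cut out by the roots, so adaptedness is a finite set of inequalities. If $B=\emptyset$, then $d$ is the trace pairing with the rational degree of $E_H$, and we recover the notion of \cite[\S4.1]{FI}.

\begin{example}[Direct images]
Let $\pi\colon X\to C$ be a finite flat map of degree $r$ from a reduced curve, and let $M$ be a torsion-free sheaf of rank $n$ on $X$. Then $\pi_*M$ has a ramified structure for $H=\GL_n^r\rtimes S_r\subset\GL_{nr}$. It is adapted if and only if $\pi_*M$ is not destabilised by the sheaf of sections of $M$ supported on a subcurve. This is automatic if $X$ is irreducible.
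\end{example}

\begin{lemma}\label{l:join}
Two structures of the same type are fibres of a holomorphic family of structures of that type over a disc.
\end{lemma}

\begin{proof}
Identify the underlying $C^\infty$ objects. The second complex structure on the curve is given by a Beltrami coefficient $\beta$ that vanishes near $B$, with $\|\beta\|_\infty<1$. Choose connections $\nabla_0,\nabla_1$ on $E$ inducing the two holomorphic structures. We may take them equal on small discs about $B$, and compatible with $E_H$ outside smaller discs.

For $|t|<1+\varepsilon$, give the curve the complex structure $t\beta$, and give $E$ the $(0,1)$-part of $\nabla_0+t(\nabla_1-\nabla_0)$. These data depend holomorphically on $t$. The reduction $E_H$ stays holomorphic and is unchanged near $B$, so it stays algebraic.
\end{proof}

\begin{para}[Reduction to adjoint groups]\label{p:adjoint}
Replacing $G$ and $H$ by their quotients by $Z(G^\circ)$ does not affect semistability, stability, adaptedness or monodromy. We have $\g=\mathfrak z(\g)\oplus[\g,\g]$ and $\h=\mathfrak z(\g)\oplus(\h\cap[\g,\g])$. So the deformations of connections used in Lemma~\ref{l:join} lift from the quotients to $G$ and $H$. In the proofs of Theorems~\ref{t:main} and~\ref{t:fixed} we may therefore assume that $G^\circ$ is adjoint.
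\end{para}

\begin{lemma}[Reduction to tori]\label{l:torus}
Suppose that a ramified $H$-structure is adapted and has trivial monodromy along a non-separating simple loop $\gamma$. After enlarging $B$, it comes from a ramified $N_H(T)$-structure with the same two properties.
\end{lemma}

\begin{proof}
We may assume that $B\neq\emptyset$ and that $\gamma$ is real analytic. On an annulus about $\gamma$ the bundle $E_H$ reduces to $H^\circ$, so it is holomorphically trivial there. Choose a point $y\notin B\cup\gamma$, together with a coordinate $z$ and a trivialisation near $y$.

By Runge's theorem with interpolation, there is an algebraic section $s$ of $E_H(\h)$ with the following two properties. Along $\gamma$ it is close to a constant element of $\ft$ that is regular in $\h$. At $y$ it agrees to high order, in each simple factor of $\h$, with $\sum e_{\alpha_j}+z\,e_{-\theta}$. Here the $\alpha_j$ are the simple roots and $\theta$ is the highest root.

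The centraliser of $s$ gives a reduction to $N_H(T)$ outside a finite set. Its monodromy is trivial along $\gamma$, and is a Coxeter element of $H^\circ$ around $y$. A Coxeter element fixes only central cocharacters. So the cocharacters invariant under the new monodromy are exactly those of $Z(H^F)$, and the function $d$ is unchanged.
\end{proof}

\subsection{Smoothing a node}

\begin{para}[Plumbing]\label{p:plumb}
Let $D$ be a smooth projective curve, possibly disconnected, with a ramified $H$-structure. Let $p_1,p_2\notin B$ have coordinates $z,w$, and trivialise $E_H$ near both points. For small $s\neq0$, remove small discs about the two points and impose $zw=s$. This gives a curve $C_s$. Gluing the trivialisations by $\tau\in T$ gives a ramified $H$-structure $E_{s,\tau}$ on $C_s$. Its type does not depend on $(s,\tau)$.

Let $\mu\in\fa$ be rational, and choose $N>0$ with $N\mu\in\X_*(T)$. Put $s=u^N$. The curves $C_s$ form a family $\mathcal C$ over the $u$-disc whose central fibre has an orbifold node. Near that node,
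\[
\mathcal C=\{\zeta\eta=u\}/\boldsymbol\mu_N,\qquad z=\zeta^N,\quad w=\eta^N,\qquad a\cdot(\zeta,\eta)=(a\zeta,a^{-1}\eta).
\]
On this chart take the trivial bundle, with $a$ acting by $a^{N\mu}$. Glue it to $E$ by $z^{\mu}$ and by $w^{-\mu}$. We obtain a $G$-bundle $\mathcal E$ on $\mathcal C$ whose fibre at $u\neq0$ is $E_{s,s^\mu}$.
\end{para}

\begin{lemma}\label{l:smooth}
Let $G^\circ$ be semisimple and $D$ connected. If $\mu$ is semistable in the sense of \S\ref{p:setup}, then $E_{s,s^\mu}$ is semistable for all small $u\neq0$.
\end{lemma}

\begin{proof}
By GAGA, we may regard the germ of $(\mathcal C,\mathcal E)$ as an algebraic family over the discrete valuation ring of convergent power series in $u$. Suppose that $\mathcal E(\g)$ has a subbundle of positive degree on the generic fibre. Its saturation $\mathcal F\subset\mathcal E(\g)$ is locally free, because $\mathcal C$ is regular of dimension two.

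The pullback of $\mathcal F$ to the normalisation of the central fibre has the same degree. It injects into the pullback of $\mathcal E(\g)$, with some generic fibre $U\subset V$. By construction, the subbundle with generic fibre $U$ has degree $\deg_\mu U$. Hence $\deg_\mu U>0$, a contradiction. So the generic fibre is semistable, and we conclude by openness of semistability.
\end{proof}

\begin{theorem}[Ramified change of group]\label{t:main}
Suppose that the monodromy of a ramified $H$-structure is trivial along a non-separating simple loop $\gamma$.
\begin{enumerate}
\item[(i)] If the structure is not adapted, then no structure of the same type has a semistable $G$-bundle.
\item[(ii)] If it is adapted, then it is the central fibre of a holomorphic family of structures of the same type over a disc, in which the $G$-bundles of all the other fibres are semistable.
\end{enumerate}
\end{theorem}

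\begin{proof}
For (i), a filtration of $E(\g)$ with $d(\lambda)>0$ has a step of positive degree, and $d$ depends only on the type.

For (ii), the unstable fibres of a holomorphic family over a disc form a closed analytic subset. By Lemma~\ref{l:join}, it is therefore enough to find one structure of the same type with a semistable $G$-bundle. By \S\ref{p:adjoint} and Lemma~\ref{l:torus}, we may assume that $G^\circ$ is adjoint and that $H^\circ=T$.

Trivialise $E_H$ holomorphically on an annulus about $\gamma$. Cut $C$ along its core, cap off both sides with discs, and extend the bundle trivially. Since $\gamma$ is non-separating, we obtain a connected curve $D$ as in \S\ref{p:plumb}. Every $E_{s,\tau}$ has the type of the given structure.

Now apply Proposition~\ref{p:two}. In case (ii) of that proposition, the section glues to a section of $E_H(\fa)$ on $C\setminus B$, that is, to an element $\nu\in\X_*(Z(H^F))_\R$. The steps of its filtration are constant on the two caps, so gluing preserves their degrees. Thus $d(\nu)=\deg_0x>0$, which contradicts adaptedness. So there is a rational semistable weight, and Lemma~\ref{l:smooth} completes the proof.
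\end{proof}

\section{Bundles on a fixed curve}

\subsection{Moving the branch points}

\begin{theorem}\label{t:fixed}
Let $H^\circ=T$. Suppose that $B$ lies in the interior of a closed disc $\Delta\subset C$ whose boundary has trivial monodromy. Let $F_0\subset\pi_0(H)$ be the monodromy group over $C\setminus\Delta$, and suppose that every $F_0$-invariant cocharacter of $T$ is central in $G^\circ$. Then $C$ carries a structure of the same type whose $G$-bundle is semistable, and stable if $g\geq2$.
\end{theorem}

\begin{proof}
We may assume that $G^\circ$ is adjoint, so that $\fa^{F_0}=0$. Cut along $\partial\Delta$ and cap off both sides. This gives a ramified structure on $(\mathbb P^1,p_1)$ and an unramified one on a pointed surface of genus $g$. The second piece contains no point of $B$, so changing its complex structure does not change the type after plumbing. We identify it with $(C,p_2)$. Using a global affine coordinate on $\mathbb P^1$ centred at $p_1$, we then have $C_s\cong C$ for all $s$.

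By Theorem~\ref{t:one}, there is a semistable weight $\mu$ at $p_1$ for the bundle on $\mathbb P^1$. The stable factors of the resulting parabolic vector bundle correspond to unitary representations of $\pi_1(\mathbb P^1\setminus\{p_1\})$ \cite{MS,Si}. This group is trivial, so all the parabolic weights are integers. Hence $\mu\in\X_*(T)$. The modification of the bundle by $\mu$ is then a semistable $G$-bundle on $\mathbb P^1$, so it is trivial.

Apply \S\ref{p:plumb} with $N=1$. The surface $\mathcal C$ is the blow-up of the product of $C$ and a disc at $(p_2,0)$. The bundle $\mathcal E$ is trivial on the exceptional curve, so it descends to a family of $G$-bundles on $C$. The central fibre $E_0$ is induced from an unramified $H$-bundle, namely the second piece modified by $-\mu$ at $p_2$. By openness, it is enough to treat $E_0$.

Let $C'\to C$ be the connected \'etale cover with group $F_0$. On $C'$ the $H$-bundle reduces to $T$, and its degree lies in $\fa^{F_0}=0$. So
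\[
E_0(\g)|_{C'}=(\ft\otimes\mathcal O)\oplus\bigoplus_{\alpha}L_\alpha ,
\]
where the $L_\alpha$ are line bundles of degree zero indexed by the roots. Thus $E_0$ is semistable.

Now let $g\geq2$. We may change the $\bar\partial$-operator of the second piece by any class in $(H^1(C',\mathcal O)\otimes\ft)^{F_0}$, represented by a form supported away from $p_2$. This changes neither the type nor $\mu$. By Riemann--Roch, every irreducible representation of $F_0$ occurs in $H^1(C',\mathcal O)$. So each non-zero character of $T$ is non-zero on this space of classes. After a general such change, the $L_\alpha$ are non-trivial and pairwise non-isomorphic.

Every degree zero subbundle of $E_0(\g)|_{C'}$ is then $T$-invariant. A parabolic reduction of $E_0$ of degree zero gives a filtration all of whose steps have degree zero. It is therefore defined on $C'$ by a unique element of $\fa$. By uniqueness that element is $F_0$-invariant, hence zero. So $E_0$ is stable.
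\end{proof}

\begin{example}
Let $G$ be connected and $H=N_G(T)$. The condition on $F_0$ holds as soon as $F_0$ contains a Coxeter element. For $G=\GL_r$ this is an $r$-cycle, which corresponds to the cyclic \'etale cover used in \cite{CLV}.
\end{example}

\subsection{Simply laced groups}

\begin{theorem}\label{t:ade}
Let $G$ be semisimple, simply connected and simply laced. For every ramified $H$-structure there is another one on $(C,B)$, with the same monodromy and isomorphic to it near $B$, whose $G$-bundle is semistable. If $H^\circ=T$ and $\X_*(T)_F=0$, then it can be chosen of the same type.
\end{theorem}

\begin{proof}
Let $\mathcal L$ be the line bundle on $\Bun_G$ of level one for each simple factor. We use three known facts.
\begin{enumerate}
\item[(a)] The space $H^0(\Bun_G,\mathcal L)$ has dimension $|Z(G)|^g$ \cite{Fa}.
\item[(b)] Modifying $E$ at a point gives a surjective map $\Gr_G\to\Bun_G$ from the affine Grassmannian \cite{DS}.
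\item[(c)] Restriction $H^0(\Gr_G,\mathcal L)\to H^0(\Gr_T,\mathcal L)$ is an isomorphism, where $\Gr_T$ has its non-reduced structure. This is the Frenkel--Kac theorem \cite{FK}, in the geometric form of \cite{Zh}.
\end{enumerate}

Choose a maximal torus in the generic fibre of $\Aut(E_H)$. Let $\mathcal T$ be the fibrewise identity component of its closure in $\Aut(E)$. This is a flat group scheme on $C$, hence smooth, as we are in characteristic zero. So the stack $\Bun_{\mathcal T}$ is smooth. Twisting $E$ gives a map $\Bun_{\mathcal T}\to\Bun_G$. Each twist carries a ramified $H$-structure with the same monodromy, which is isomorphic to the given one near $B$.

Take $y\notin B$ at which $\mathcal T$ is a torus, and trivialise $E_H$ near $y$ so that $\mathcal T$ becomes $T$. Then $\Gr_T\to\Bun_G$ factors through $\Bun_{\mathcal T}$. By (a) there is a non-zero section $\sigma$ of $\mathcal L$. By (b) and (c), its pullback is non-zero on the component of $\Gr_T$ indexed by some $\mu\in\X_*(T)$. So it is non-zero on the corresponding component of $\Bun_{\mathcal T}$. That component is reduced, so $\sigma$ is non-zero at one of its points. By the Hilbert--Mumford weight inequality, sections of $\mathcal L$ vanish at every unstable bundle. This twist is therefore semistable.

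Finally, let $H^\circ=T$. All twists in this component have the type of the modification by $\mu$ at $y$. The obstruction to trivialising that modification in the $C^\infty$ category, relative to a neighbourhood of $B$, is the class of $\mu$ in
\[
H^2_c\bigl(C\setminus B,\,E_H(\X_*(T))\bigr)\cong\X_*(T)_F .
\]
If this group vanishes, then the type is unchanged.
\end{proof}

\end{document}
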